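\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist[itemize]{noitemsep,label=$-$}
\setlist[enumerate]{noitemsep,label=\itshape(\arabic*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\prop}{\mathrm{PROP}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Tight Bounds for Proportional Group Fair Division
and One-Sided Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Indivisible goods are to be divided among $k$ groups with $n$ agents in total.
Shekhovtsov, Sokolov, Cherniavskii and Kupavskii showed that the unavoidable
shortfall from a proportional share is $\sqrt{n/k}$ goods, up to a
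polylogarithmic factor. We give a short proof of their theorem. It also removes
that factor: the answer is $\Theta(\sqrt{n/k})$ for all group sizes.

The only result used without proof is the Partial Coloring Lemma. We push the
fractional solution slightly upward before each application of the lemma, and we
serve the groups along a binary heap.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fair division}

A finite set $G$ of goods is to be divided among $k\ge2$ groups of sizes
$n_1\ge\ldots\ge n_k\ge1$. Throughout, $n=n_1+\ldots+n_k$. Each group receives
one bundle, which all of its members enjoy. Each agent has her own valuation
$\mu\colon G\to\mathbb R_{\ge0}$ and values a set $S$ at
$\mu(S)=\sum_{g\in S}\mu(g)$. She would like her group's bundle to be worth at
least $\mu(G)/k$. Since goods cannot be cut, this demand has to be relaxed.

\begin{definition}
A partition $G=B_1\sqcup\ldots\sqcup B_k$ is \emph{$\prop$-$c$} if, for every $i$
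and every valuation $\mu$ in group $i$, some set $W\subseteq G\setminus B_i$ of at
most $c$ goods satisfies $\mu(B_i\cup W)\ge\mu(G)/k$. We write
$\prop(n_1,\ldots,n_k)$ for the least positive integer $c$ such that every
instance with these group sizes has a $\prop$-$c$ partition.
\end{definition}

\citet{MM} placed this quantity between $\Omega(\max_i\frac ik\sqrt{n_i})$ and
$O(\sqrt{n_1})$, which settles the case of equal groups. For unequal groups,
\citet*{SSCK} found that the average size is the relevant parameter. Their main
theorem reads
\begin{equation}\label{eq:ssck}
\Omega\left(\sqrt{\frac nk}\right)\le\prop(n_1,\ldots,n_k)\le
O\left(\sqrt{\frac nk\left(\ln^{3/2}\frac{n_1k}{n}+1\right)}\right).
\end{equation}
We prove the following, which contains \eqref{eq:ssck} because $n_1k\ge n$.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $n_1\ge\ldots\ge n_k\ge1$,
\[
\prop(n_1,\ldots,n_k)=\Theta\left(\sqrt{\frac nk}\right).
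\]
\end{theorem}

\paragraph{Our contributions}
\begin{itemize}
\item We prove \eqref{eq:ssck} without the gifting algorithm and the top-down
Beck--Fiala theorem, the two main components of the original proof.
\item We remove the logarithmic factor, so that the two bounds match.
\item We give a one-sided version of Spencer's theorem, in which some constraints
get a smaller error at the expense of the others.
\end{itemize}

\subsection{Discrepancy}

As in earlier work, we pass to valuations bounded by $1$ and measure the shortfall
by value instead of by a number of goods.

\begin{definition}[One-sided discrepancy]
Let $\disc^k_>(n_1,\ldots,n_k)$ be the least $D$ with the following property.
Whenever all agents have valuations in $[0,1]^G$, there is a partition
$G=B_1\sqcup\ldots\sqcup B_k$ such that
\begin{equation}\label{eq:deficit}
a(B_i)\ge\frac{a(G)}k-D\qquad
\text{for every $i$ and every valuation $a$ in group $i$.}
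\end{equation}
\end{definition}

This is the one-sided $k$-matrix discrepancy of \citet{SSCK}, with the valuations
of group $i$ as the rows of the $i$-th matrix. The next reduction is essentially
that of \citet{MM}, who adapted it from \citet{MS}. We include a proof for
completeness.

\begin{lemma}\label{lem:reduction}
If $D=\disc^k_>(n_1,\ldots,n_k)$, then
$\frac12\le D\le\prop(n_1,\ldots,n_k)\le\lceil2D\rceil$.
\end{lemma}

\begin{proof}
If there are $k-1$ goods, each worth $1$ to everyone, then some group gets nothing.
Hence $D\ge(k-1)/k\ge1/2$. The second inequality holds because $c$ goods are worth
at most $c$ under a valuation in $[0,1]^G$.

For the third, put $c=\lceil2D\rceil$. We may assume $|G|\ge c$, since otherwise
every partition is $\prop$-$c$. For a valuation $\mu$, let $T$ consist of its $c$
most valuable goods and let $\tau=\min_{g\in T}\mu(g)$. Replace $\mu$ by the
valuation $a\in[0,1]^G$ that is $0$ on $T$ and $\mu/\tau$ elsewhere (take $a=0$ if
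$\tau=0$). Do this for all agents and choose a partition satisfying
\eqref{eq:deficit}. We have $D\tau\le\mu(T)/2\le(1-1/k)\mu(T)$, so for $\mu$ in
group $i$,
\[
\mu(B_i\cup T)=\mu(T)+\tau a(B_i)
\ge\mu(T)+\frac{\mu(G\setminus T)}k-D\tau\ge\frac{\mu(G)}k.
\]
Thus $W=T\setminus B_i$ works.
\end{proof}

It therefore suffices to prove the following.

\begin{theorem}\label{thm:main2}
For all $k\ge2$ and $n_1\ge\ldots\ge n_k\ge1$,
\[
\disc^k_>(n_1,\ldots,n_k)=\Theta\left(\sqrt{\frac nk}\right).
\]
\end{theorem}

\paragraph{Our techniques.}
The upper bound of \citet{SSCK} has three parts. They prove a Beck--Fiala-type
theorem for matrices with a nested sequence of column-sum bounds. They extend it
to $k$ colors by recursive halving. They then design a greedy algorithm that gives
away goods in advance, so as to create such column-sum bounds and to compensate the
agents for whom the bounds are large.

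We keep their idea that group $i$ may be granted about $n_i/\sqrt{n/k}$ extra goods,
but we do not select these goods. Before each partial coloring step, we simply raise
all fractional coordinates by the same amount $\eps$. If an agent's valuation has
Euclidean norm $\sigma$ on these coordinates, she gains at least $\eps\sigma^2$.
The partial coloring step then costs her at most $\alpha\sigma$, where $\alpha$ is
the threshold used in that step. Since
\begin{equation}\label{eq:square}
\eps\sigma^2-\alpha\sigma\ge-\frac{\alpha^2}{4\eps}
\qquad\text{for all $\sigma$ and all $\eps>0$,}
\end{equation}
her net loss is bounded whatever her valuation is. So there is no need to keep
track of row norms or column sums.

This lets one group take its bundle at a controlled cost to the others. To keep
these costs from accumulating, we arrange the groups in a binary heap, largest
first. Each group is then affected only by its ancestors.

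For the lower bound we use the block construction of \citet{SSCK} with one change:
every group has an agent who counts the goods outside that group's blocks. Large
and small groups can then be treated alike.

\paragraph{Organization.}
The rounding theorem is stated in Section~\ref{sec:statement} and proved in
Section~\ref{sec:rounding}. Sections~\ref{sec:upper} and~\ref{sec:lower} contain
the two halves of Theorem~\ref{thm:main2}.

\subsection{Discrepancy and One-Sided Rounding}\label{sec:statement}

Our one external tool is also the starting point of the original proof.

\begin{theorem}[Partial Coloring Lemma, \citealp{LM}]\label{thm:pcl}
Let $F$ be a finite set, $x\in[0,1]^F$ and $v_1,\ldots,v_m\in\mathbb R^F$. Suppose
that the thresholds $\lambda_1,\ldots,\lambda_m\ge0$ satisfy
$\sum_j\exp(-\lambda_j^2/16)\le|F|/16$. Then some $x'\in[0,1]^F$ has at least
$|F|/2$ coordinates in $\{0,1\}$ and satisfies
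$|\langle v_j,x'-x\rangle|\le\lambda_j\|v_j\|_2$ for all $j$.
\end{theorem}

Lovett and Meka work in $[-1,1]^F$ and bring half of the coordinates within $\delta$
of $\pm1$, for any small $\delta>0$. The form above follows by rescaling the cube
and taking a limit point as $\delta\to0$.

From it we derive the following rounding theorem. In the application, $\mathcal A$
is the group taking its bundle and $\mathcal B$ consists of the agents who will
share what is left.

\begin{theorem}[One-sided rounding]\label{thm:rounding}
For some absolute constant $C$, the following is true. Let $X$ be a finite set, and
let $\mathcal A,\mathcal B\subseteq[0,1]^X$ satisfy $|\mathcal A|\le r$ and
$|\mathcal B|\le N$. Then for all $p\in[0,1]$ and $t>0$ there is a set
$S\subseteq X$ with
\begin{align*}
a(S)-p\,a(X)&\ge-Ct&&\text{for all }a\in\mathcal A,\\
|b(S)-p\,b(X)|&\le C\left(\frac rt+\sqrt N\right)&&\text{for all }b\in\mathcal B.
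\end{align*}
\end{theorem}

For $r=0$ this is the usual weighted form of the theorem of \citet{Spencer}. What
is new is that $t$ may be much smaller than $\sqrt r$.

\subsection{Related work}

\paragraph{Group fair division.}
\citet{MS} brought discrepancy theory to this problem and obtained the upper bound
$O(\sqrt n)$. Their lower bounds were strengthened by \citet{CLS} and then by
\citet{MM}. The blocks in Section~\ref{sec:lower} use the Hadamard matrix with
repeated columns from \citet{MM} and the complementary pairs of agents from
\citet{MS}.

\paragraph{Discrepancy.}
Iterated partial coloring with slowly growing thresholds is the method of
\citet{Spencer} and \citet{LM}. Passing from two colors to $k$ colors by recursive
splitting is due to \citet{DS}. In that recursion, as used by \citet{MM} and
\citet{SSCK}, the groups sit at the leaves of the tree; here there is a group at
every node. Scaling a fractional solution to create slack is a standard device in
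randomized rounding \citep{RT,Srinivasan}, and our upward push is an additive
version of it. \citet{Rothvoss}, in his work on bin packing, also pays a small
extra cost before each partial coloring step.

The Koml\'os conjecture has recently been proved by \citet{GFL}, and \citet{KL} gave
an elementary proof. That result would shorten the Beck--Fiala part of the original
argument. We do not use it.

\subsection{Notation}

We write $[k]=\{1,\ldots,k\}$ and identify valuations on $X$ with vectors in
$\mathbb R^X$. The restriction of a vector $a$ to $F\subseteq X$ is $a_F$. A
coordinate of $x\in[0,1]^X$ is \emph{fractional} if it lies strictly between $0$
and $1$. All implied constants are absolute.

\section{Proof of Theorem~\ref{thm:rounding}}\label{sec:rounding}

We use the thresholds from the standard proof of Spencer's theorem. For $u\ge0$ and
$f>0$, put $\lambda_f(u)=4\sqrt{\ln\max(1,32u/f)}$. Then, for an absolute
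constant $K$,
\begin{equation}\label{eq:thresholds}
u\exp\left(-\frac{\lambda_f(u)^2}{16}\right)\le\frac f{32}
\qquad\text{and}\qquad
\sum_{f\in\{2^j\,:\,j\in\mathbb Z\}}\lambda_f(u)\sqrt f\le K\sqrt u.
\end{equation}
The first inequality is immediate. In the sum, only the values $f<32u$ contribute.
The $s$-th largest of them lies in $[32u/2^s,64u/2^s)$ and so contributes at most
$32\sqrt{us/2^s}$. Thus we may take $K=32\sum_{s\ge1}\sqrt{s/2^s}$.

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Start from $x=(p,\ldots,p)\in[0,1]^X$ and choose an integer $h\ge0$ with
$2^h\ge|X|$. We run one stage for each $f=2^h,2^{h-1},\ldots,1,\frac12$. Stage $f$
will begin with at most $2f$ fractional coordinates and end with at most $f$. It
uses the parameters
\[
\alpha=\lambda_f(r),\qquad\beta=\lambda_f(N),\qquad
\eps=\frac\alpha t\sqrt{\frac rf},
\]
and has two steps.
\begin{enumerate}
\item Replace every fractional coordinate $x_g$ by $\min(1,x_g+\eps)$. Let $F$ be
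the set of coordinates that are still fractional.
\item If $|F|>f$, update $x_F$ by Theorem~\ref{thm:pcl}, using threshold $\alpha$
for the vectors $a_F$ with $a\in\mathcal A$ and threshold $\beta$ for the vectors
$b_F$ with $b\in\mathcal B$.
\end{enumerate}
Step (2) is allowed by \eqref{eq:thresholds}, since $f/32+f/32\le|F|/16$, and it
leaves at most $|F|/2\le f$ fractional coordinates. So after the last stage, $x$ is
the indicator vector of a set $S$.

Let $a\in\mathcal A$. Fix a stage and put $\sigma=\|a_F\|_2$. Step (1) lowers no
coordinate and raises those in $F$ by exactly $\eps$. It therefore increases
$\langle a,x\rangle$ by at least $\eps\,a(F)\ge\eps\sigma^2$, where we used
$a\in[0,1]^X$. Step (2) decreases $\langle a,x\rangle$ by at most $\alpha\sigma$.
If $\alpha=0$, nothing is lost. Otherwise, by \eqref{eq:square}, the net loss in
this stage is at most
\[
\frac{\alpha^2}{4\eps}=\frac t{4\sqrt r}\cdot\alpha\sqrt f.
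\]
Summing over the stages with \eqref{eq:thresholds} gives $a(S)-p\,a(X)\ge-Kt/4$.

Let $b\in\mathcal B$. At most $2f$ coordinates move in stage $f$, so
$\langle b,x\rangle$ changes in absolute value by at most
\[
2f\eps+\beta\sqrt{2f}=\frac{2\sqrt r}t\cdot\alpha\sqrt f+\sqrt2\cdot\beta\sqrt f.
\]
Summing with \eqref{eq:thresholds} again gives
$|b(S)-p\,b(X)|\le2K(r/t+\sqrt N)$. The theorem follows with $C=2K$.
\end{proof}

\section{Upper Bound in Theorem~\ref{thm:main2}}\label{sec:upper}

Arrange the groups in a binary heap: the root is $1$, and the children of $i$ are
those of $2i$ and $2i+1$ that lie in $[k]$. Let $k_i$ be the number of groups and
$N_i$ the number of agents in the subtree rooted at $i$, including group $i$ itself.
We need the following counting facts, which we verify in Section~\ref{sec:heap}.

\begin{lemma}\label{lem:heap}
\leavevmode
\begin{enumerate}
\item If any two elements of $I\subseteq[k]$ differ by a factor of at least $2$,
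then $\sum_{i\in I}i\,n_i\le2n$.
\item For every $i\in[k]$ we have $k_i\ge k/(2i)$ and $N_i\le2n/i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main2}]
Put $t=\sqrt{n/k}$. We pass the goods down the heap. Node $i$ receives a set $G_i$,
starting with $G_1=G$. A leaf keeps everything it receives, that is, $B_i=G_i$. Any
other node $i$ proceeds as follows, where $\mathcal B$ is the family of valuations
in the groups strictly below $i$, and $N=N_i$.
\begin{enumerate}
\item Group $i$ takes the set $B_i$ given by Theorem~\ref{thm:rounding} for $X=G_i$,
$p=1/k_i$ and $r=n_i$, with its own valuations as $\mathcal A$.
\item The rest, $R=G_i\setminus B_i$, goes to the children. An only child receives
all of $R$. If there are two children, let $G_{2i}$ be the set given by
Theorem~\ref{thm:rounding} for $X=R$, $p=k_{2i}/(k_i-1)$, $r=0$ and
$\mathcal A=\varnothing$, and let $G_{2i+1}=R\setminus G_{2i}$.
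\end{enumerate}
The sets $B_1,\ldots,B_k$ partition $G$.

Let $j$ be a child of $i$, let $b\in\mathcal B$, and put $E_i=C(n_i/t+\sqrt{N_i})$.
The two steps give
\[
b(R)\ge\frac{k_i-1}{k_i}\,b(G_i)-E_i
\qquad\text{and}\qquad
b(G_j)\ge\frac{k_j}{k_i-1}\,b(R)-E_i.
\]
The second inequality holds for both children because the guarantee for $\mathcal B$
is two-sided. We have $k_j\le k_i-1$, and Lemma~\ref{lem:heap}(2) gives
$k_j\ge k/(2j)\ge k/(6i)$ and $N_i\le2n/i$. Therefore
\begin{equation}\label{eq:edge}
\frac{b(G_i)}{k_i}-\frac{b(G_j)}{k_j}\le\frac{2E_i}{k_j}
\le\frac{12C}k\left(\frac{i\,n_i}t+\sqrt{2ni}\right).
\end{equation}

Now take a valuation $a$ in any group $\ell$, and let $I$ be the set of proper
ancestors of $\ell$. The elements of $I$ are at most $k/2$, and any two of them
differ by a factor of at least $2$. By Lemma~\ref{lem:heap}(1) and a geometric sum,
\[
\sum_{i\in I}\frac{i\,n_i}t\le\frac{2n}t=2kt
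\qquad\text{and}\qquad
\sum_{i\in I}\sqrt{2ni}\le\sqrt{nk}\sum_{s\ge0}2^{-s/2}\le4kt.
\]
Adding \eqref{eq:edge} with $b=a$ along the path from the root to $\ell$, we get
$a(G_\ell)/k_\ell\ge a(G)/k-72Ct$. Finally, $a(B_\ell)\ge a(G_\ell)/k_\ell-Ct$, by
step (1) or because $\ell$ is a leaf. Hence
\[
a(B_\ell)\ge\frac{a(G)}k-73C\sqrt{\frac nk}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:heap}}\label{sec:heap}

\begin{proof}
Part (1) is Cauchy's condensation argument. The intervals $(i/2,i]$ with $i\in I$
are disjoint. The interval $(i/2,i]$ contains at least $i/2$ integers $j$, and each
of them has $n_j\ge n_i$. So $n\ge\sum_{i\in I}i\,n_i/2$.

For part (2), let $h$ be the largest integer with $2^hi\le k$. The nodes $s$ levels
below $i$ are the elements of $[k]$ in the interval $[2^si,\,2^si+2^s)$. Thus levels
$0,\ldots,h-1$ of the subtree are full, level $h$ is nonempty, and there are no
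further levels. This gives $k_i\ge2^h>k/(2i)$. By part (1), it also gives
\[
N_i\le\sum_{s=0}^h2^s\,n_{2^si}=\frac1i\sum_{s=0}^h(2^si)\,n_{2^si}\le\frac{2n}i.
\qedhere
\]
\end{proof}

\section{Lower Bound in Theorem~\ref{thm:main2}}\label{sec:lower}

We first show that $2r$ agents can force their group to take about $\sqrt r$ goods
more than its share from a suitable block of goods.

\begin{lemma}\label{lem:block}
Let $r\ge1$ be a power of two. There are a finite set $Q$ and $2r$ valuations in
$\{0,1\}^Q$ with the following property. If $D\ge0$, and $S\subseteq Q$ satisfies
$a(S)\ge a(Q)/k-D$ for each of these valuations $a$, then
\[
|S|-\frac{|Q|}k\ge\frac{\sqrt r}3-2D.
\]
\end{lemma}

\begin{proof}
Let $Q$ contain $q=\lfloor k/2\rfloor$ goods of each of $r$ types. Let $H$ be the
$r\times r$ Sylvester--Hadamard matrix, so that $H$ has entries $\pm1$ and
$H^{\mathsf T}H=rI$. For each row $w$ of $H$ and each sign, take the valuation that
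assigns $(1\pm w_j)/2$ to every good of type $j$.

Let $z_j$ be the number of goods of type $j$ in $S$, minus $q/k$. Since
$1/3\le q/k\le1/2$, we have $|z_j|\ge1/3$. So $\|Hz\|_2^2=r\|z\|_2^2\ge r^2/9$, and
some row $w$ has $|\langle w,z\rangle|\ge\sqrt r/3$. For one of the two valuations
$a$ attached to this row,
\[
-2D\le2\left(a(S)-\frac{a(Q)}k\right)=\sum_{j=1}^rz_j-|\langle w,z\rangle|
\le|S|-\frac{|Q|}k-\frac{\sqrt r}3.\qedhere
\]
\end{proof}

\subsection{Proof of the Lower Bound}

Put $D=\disc^k_>(n_1,\ldots,n_k)$. We show that $D\ge\frac1{26}\sqrt{n/k}$. Since
$D\ge1/2$ by Lemma~\ref{lem:reduction}, we may assume $n\ge4k$. Let $r\ge1$ be the
power of two with $n/(8k)<r\le n/(4k)$, and put $s_i=\lceil n_i/(2r)\rceil-1$. Then
\[
0\le2rs_i<n_i\qquad\text{and}\qquad\sum_{i=1}^ks_i\ge\frac n{2r}-k\ge k.
\]

Let $G$ be the union of disjoint copies $Q_1,\ldots,Q_{s_1}$ of $Q$. In group $i$,
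for each $j\le s_i$, let $2r$ agents have the valuations of Lemma~\ref{lem:block} on
$Q_j$, extended by zero to the rest of $G$. At least one member of the group
remains. Each remaining member values the goods in $Q_1\cup\ldots\cup Q_{s_i}$ at
$0$ and all other goods at $1$.

Take a partition satisfying \eqref{eq:deficit}. For group $i$, apply
Lemma~\ref{lem:block} to $B_i\cap Q_j$ for each $j\le s_i$, and apply
\eqref{eq:deficit} to a remaining member. Adding these inequalities gives
\[
|B_i|-\frac{|G|}k\ge s_i\left(\frac{\sqrt r}3-2D\right)-D.
\]
The left-hand sides sum to zero over $i\in[k]$. If $D<\sqrt r/9$, then
$\sqrt r/3-2D>D$, so the right-hand sides sum to more than $kD-kD=0$, which is
impossible. Hence $D\ge\sqrt r/9\ge\frac1{26}\sqrt{n/k}$.

This completes the proof of Theorem~\ref{thm:main2}, and Theorem~\ref{thm:main}
follows by Lemma~\ref{lem:reduction}.\qed

\end{document}
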